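# Exact solution of the Lévy walk model of heat transport with reflecting walls and on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lévy walk model of anomalous heat conduction has been solved on a segment whose ends let every carrier through. We solve it when the ends reflect with arbitrary probabilities, and more generally on any finite network whose vertices reflect, transmit or absorb the carriers. For every Lévy exponent $1<\beta<2$ we obtain the large-size limit of the temperature profile, the current in each edge and the joint cumulant generating function of the reservoir currents. All are expressed through the average of an explicit infinite product of scattering matrices, and this average converges geometrically. The limit is proved from the microscopic model. At a wall of reflectivity $r$ the profile is singular, with exponent $\beta/2-\pi^{-1}\arcsin[r\sin(\pi\beta/2)]$.

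*Introduction.—* When Fourier's law $J=-\kappa\,\partial_xT$ holds, the steady state of a long wire does not depend on how the wire is attached to its baths, and resistances combine by Kirchhoff's rules. One-dimensional systems that conserve momentum behave differently. The current scales as $L^{\alpha-1}$ with $\alpha>0$, the temperature profile is singular at the ends, and the contacts matter even as $L\to\infty$ [1]. A standard description of these effects lets independent heat carriers perform Lévy walks [2,3]. Each carrier moves at speed $v$ for a random time $\tau$ with density
$$\phi(\tau)\simeq A\,\tau^{-\beta-1}\quad(\tau\to\infty),\qquad 1<\beta<2, \tag{1}$$
and then lands and starts afresh in a random direction.

Dhar, Saito and Derrida [4], building on [5], solved this model on a segment with perfectly transmitting walls. For reservoir densities $Q_l,Q_r$ they found a gradient proportional to $[x(L-x)]^{\beta/2-1}$ and the current
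$$J\simeq g_L\,\frac{\Gamma(\beta)\Gamma(1-\beta/2)}{\Gamma(\beta/2)}\,(Q_l-Q_r),\qquad g_L=\frac{Av^\beta L^{1-\beta}}{2\beta(\beta-1)}. \tag{2}$$
They also expressed all current cumulants through $J$. For the same walls, later work treated finite-size corrections [6] and the microscopic boundary layer [7].

Real contacts reflect. Lepri and Politi [8] studied numerically a wall that sends a walker back with probability $r$. They found a singularity $x^\sigma$ and conjectured $\sigma=\beta/2+r(\beta/2-1)$. With two such walls the scaled gradient $f$ should satisfy
$$\int_0^1dy\sum_{n\in\mathbb Z}\left[\frac{r^{|2n|}}{|x-y+2n|^{\beta-1}}-\frac{r^{|2n+1|}}{|x+y+2n|^{\beta-1}}\right]f(y)=\text{const}. \tag{3}$$
Cividini, Kundu, Miron and Mukamel [9] derived Eq. (3), with $\beta=3/2$, from the fluctuating hydrodynamics of the harmonic chain with momentum exchange. They had explicit solutions at $r=0$ and at $r=1$ (the latter from [10]), and solved it numerically in between. By assuming a power-law singularity they also found an implicit equation for $\sigma$, which differs from the conjecture. A fractional diffusion limit has been proved for one partially reflecting interface on the infinite line [11]. We know of no published solution of Eq. (3) for $0<r<1$.

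In this Letter we solve Eq. (3) for all $\beta$ and $r$, as one case of a general solution on networks. That solution also covers unequal walls, internal barriers, branchings, loops and any number of reservoirs. The proofs are given in the supplementary material.

*Lévy walks on a network connected to reservoirs.—* Consider a finite connected network. We label the two ends of an edge by $i$ and $\bar i$, and write its length as $L\ell_i=L\ell_{\bar i}$. End $i$ belongs to the vertex $V(i)$.

A walker that reaches end $i$ continues its flight, with the remaining flight time, through end $k$ of the same vertex with probability $R_{ik}$. The case $k=i$ is a reflection. With the remaining probability $\kappa_i=1-\sum_kR_{ik}$ it is absorbed. We assume that $R$ is symmetric, which expresses reversibility, and that the positive entries of $R$ connect all the ends at each vertex.

A vertex is a *contact* if some $\kappa_i>0$ there, and a *junction* otherwise. There is at least one contact. Each contact $V$ has a reservoir of density $Q_V$. It injects walkers through end $i\in V$ as a Poisson process, at rate $\frac v2Q_V\kappa_i\psi(\tau)d\tau$ for a remaining flight time in $d\tau$, where $\psi(\tau)=\int_\tau^\infty\phi$. A single edge with $R=0$ is the model of [4].

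In the steady state, let $Q_i(x)$ be the rate of landings per unit length at distance $x$ from end $i$. Let $P_i(x)$ be the density of walkers, which plays the role of temperature, and let $J_i$ be the mean current from $i$ towards $\bar i$. We send $L\to\infty$ with $\phi$, $R$ and the $\ell_i$ fixed.

*Exact steady state.—* Put
$$a=\beta-1,\qquad b=1-\frac\beta2,\qquad s=\sin\frac{\pi\beta}2,\qquad C_\beta=\frac{\Gamma(a)s^2}{\pi^2}.$$
As in the scattering theory of graphs [12], propagation along the edges is described by a matrix, $(D_qy)_i=e^{-q\ell_i}y_{\bar i}$. Define
$$\Theta(q)=(R-D_q)(1-RD_q)^{-1}. \tag{4}$$
Let $X_1,X_2,\dots$ be independent positive random variables with density
$$\frac s\pi\,\frac{X^{-\beta/2}}{1+X}, \tag{5}$$
and set $q_n=qX_1\cdots X_n$.

Call a vector $j$ a *flow* if $j_{\bar i}=-j_i$ and $\sum_{i\in V}j_i=0$ at every junction. For a flow $j$ define
$$M(q)=\lim_{n\to\infty}\big\langle\Theta(q_1)\Theta(q_2)\cdots\Theta(q_n)\big\rangle(1+R)j,\qquad c(q)=(1-RD_q)^{-1}M(q), \tag{6}$$
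$$f_i(x)=C_\beta\int_0^\infty dq\;q^{-a}\left[c_i(q)e^{-qx}-c_{\bar i}(q)e^{-q(\ell_i-x)}\right], \tag{7}$$
$$(\Omega j)_i=\int_0^{\ell_i}f_i\,dx=C_\beta\int_0^\infty dq\;q^{-\beta}(1-e^{-q\ell_i})\,[c_i(q)-c_{\bar i}(q)]. \tag{8}$$

Our main result is the following. *There is exactly one flow $j$, together with vertex values $U_V$, such that*
$$U_{V(i)}-U_{V(\bar i)}=(\Omega j)_i\ \text{ for all } i,\qquad U_V=Q_V\ \text{ at contacts}. \tag{9}$$
*For every $\phi$ obeying (1), as $L\to\infty$,*
$$\frac{J_i}{g_L}\to j_i,\qquad Q_i(Lx)\to u_i(x)=U_{V(i)}-\int_0^xf_i,\qquad P_i(Lx)\to\langle\tau\rangle\,u_i(x), \tag{10}$$
*where the profiles converge in mean square.*

Equation (9) is a finite linear system. It takes the place of Ohm's law, with a resistance matrix $\Omega$ that couples different edges and is symmetric and positive definite on flows. Keeping $n$ factors in (6) gives $\Omega$ as an explicit multiple integral, with error $O(s^n)$.

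The singularities of the profile are governed by the spectrum of $R$. Let $z$ be an eigenvector of the block of $R$ at a vertex $V$, with eigenvalue $r\in(-1,1)$. Then, as $x\to0$,
$$\sum_{i\in V}z_i\,[U_V-u_i(x)]=B_z\,x^{\sigma(r)}+O(x),\qquad \sigma(r)=\frac\beta2-\frac1\pi\arcsin\Big(r\sin\frac{\pi\beta}2\Big). \tag{11}$$
The amplitude $B_z$ is given in Eq. (S14). For $r=\pm1$ the left side is $O(x)$.

*The segment with partially reflecting walls.—* Take one edge with $\ell=1$ and reflectivity $r\in[0,1)$ at both ends. The matrix product becomes a scalar one,
$$m(q)=\left\langle\prod_{n=1}^\infty\frac{r+e^{-q_n}}{1+re^{-q_n}}\right\rangle. \tag{12}$$
The solution of Eq. (3), with right side $j$, is
$$f(x)=j\,C_\beta(1+r)\int_0^\infty dq\;q^{1-\beta}\,m(q)\,\frac{e^{-qx}+e^{-q(1-x)}}{1+re^{-q}}, \tag{13}$$
and the current is
$$J\simeq g_L\frac{Q_l-Q_r}{\Omega(r)},\qquad \Omega(r)=2C_\beta(1+r)\int_0^\infty dq\;q^{-\beta}\,m(q)\,\frac{1-e^{-q}}{1+re^{-q}}. \tag{14}$$

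At $r=0$ these integrals can be evaluated, and they reproduce the profile of [4] and the prefactor in (2). In the limit $r\to1$, taken after $L\to\infty$, they give
$$\Omega\to\frac{8s\,\Gamma(\beta-1)}{\pi^{1+\beta}}\sum_{n\text{ odd}}n^{-\beta},\qquad u(x)-u(\tfrac12)\propto\sum_{n\text{ odd}}\frac{\cos n\pi x}{n^\beta}. \tag{15}$$
At $\beta=3/2$ this is the profile of [10].

On a segment with any two reflectivities in $[0,1)$ and $Q_l\ne Q_r$, the amplitude in (11) is nonzero. Hence $\sigma(r)$ is the true exponent at a wall of reflectivity $r$. Since $\arcsin$ is strictly convex on $[0,1]$, it exceeds the value conjectured in [8] for every $\beta$ and every $0<r<1$. At $\beta=3/2$ it solves the implicit equation of [9].

Internal defects also survive the limit. A barrier that reflects with probability $\rho<1$ and otherwise transmits is a junction with eigenvalues $1$ and $2\rho-1$, so negative $r$ occurs naturally in (11). As an example, place a barrier with $\rho=1/2$ midway between two transmitting walls. Then $Rj=0$ and $\Theta(q)j=e^{-q/2}j$, so each half carries the $r=0$ profile. This single scatterer multiplies the current (2) by $2^{\beta-2}$.

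*Current fluctuations in the open network.—* Here we use the Poisson argument of [4]. Let $\mathcal Q_V$ be the net number of walkers received by reservoir $V$ during a time $t$. Walkers that enter from $V$ and leave into $V'\ne V$ are injected at a rate $Q_VG_{VV'}$, and reversibility gives $G_{VV'}=G_{V'V}$.

The histories of the walkers form a Poisson process. Therefore $\ln\langle e^{\sum\lambda_V\mathcal Q_V}\rangle$ is the integral of $e^w-1$ over its intensity, where $w$ is the contribution of one history to $\sum\lambda_V\mathcal Q_V$. Histories in progress at time $0$ or $t$ have bounded total intensity. The logarithm thus equals $t\mu+O(1)$, with
$$\mu(\{\lambda\})=\sum_{V\ne V'}Q_VG_{VV'}\left(e^{\lambda_{V'}-\lambda_V}-1\right). \tag{16}$$

The coefficient $G_{VV'}$ is the mean current into $V'$ when $Q_V=1$ and all other reservoirs are empty. If $j^{(V)}$ solves (9) for these data, then (10) gives
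$$G_{VV'}/g_L\to-\sum_{i\in V'}j^{(V)}_i. \tag{17}$$
This determines the amplitude of $L^{1-\beta}$ in every joint cumulant. For the segment, $G\simeq g_L/\Omega(r)$. The fluctuation theorem appears as the invariance of (16) under $\lambda_V\to\ln Q_V-\lambda_V$.

*Discussion.—* We have obtained the profile and currents (10), the vertex singularities (11) and the current statistics (16,17) of the Lévy walk model on an arbitrary finite network. Superposing exponential modes to reach a Cauchy-type equation is a classical device in transport theory and for fractional kernels [13]. What makes the present problem solvable is that all multiple scatterings combine into the single contraction $\Theta(q)$. The Cauchy equation then becomes an average over one step of a multiplicative random walk.

For general $r$ we have not reduced (12) to standard special functions, and we have not computed finite-size corrections. Our proofs concern the Lévy walk itself. Applying (13) to oscillator chains relies on the hydrodynamic argument of [9], and it would be interesting to test (9) on branched chains.

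---

## Supplementary material

Lengths are measured in units of $L$, and $C$ denotes constants independent of $L$. We often use $a+2b=1$ and $\sin\pi b=s$.

**The scattering matrices.** Since $R$ is symmetric and substochastic, $\|R\|\le1$. Also
$$y\cdot(1-R)y=\tfrac12\sum_{i,k}R_{ik}(y_i-y_k)^2+\sum_i\kappa_iy_i^2 .$$
So $Ry=y$ holds exactly when $y$ is constant on each vertex and zero on contacts.

The nonnegative matrix $RD_0$ has spectral radius less than 1. Otherwise the Perron–Frobenius theorem gives a nonzero $y\ge0$ with $RD_0y=y$. Then $|RD_0y|=|D_0y|$, which forces $R^2D_0y=D_0y$, that is, $Ry=D_0y$. The vector $y+D_0y$ is therefore fixed by both $R$ and $D_0$. By connectedness it is constant, and it vanishes at a contact, which is a contradiction.

Consequently an endless flight is absorbed almost surely, and $(1-RD_q)^{-1}$ and its derivative are bounded for $q\ge0$.

We next use the standard fact that a matrix Möbius map preserves contractions. Let $Y=(1-R^2)^{1/2}$. From (4),
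$$\Theta=R-Y^2D_q(1-RD_q)^{-1},\qquad \Theta Y=YS,\qquad S=R-YD_q(1-RD_q)^{-1}Y. \tag{S1}$$
Given a vector $x$, put $y=(1-RD_q)^{-1}Yx$. Then $y=Yx+RD_qy$ and $Sx=Rx-YD_qy$. Adding the squares gives $|Sx|^2+|y|^2=|x|^2+|D_qy|^2$, so $\|S\|\le1$. Hence all products of matrices $\Theta$ preserve the range of $Y$ and are uniformly bounded on it.

**The random product.** Let $j$ be a flow and $M_0=(1+R)j$. This vector is orthogonal to the eigenvectors of $R$ with eigenvalue $-1$. By the junction condition it is also orthogonal to those with eigenvalue $1$. So it lies in the range of $Y$. Since $D_0j=-j$, we have $M_0=(1-RD_0)j$ and $\Theta(0)M_0=M_0$. Thus
$$|\Theta(q)M_0-M_0|\le C\min(1,q)\le Cq^{a/2}.$$

From (5), $\langle X^\gamma\rangle=s/\sin\pi(b+\gamma)$ for $-b<\mathrm{Re}\,\gamma<1-b$. In particular $\langle X^{a/2}\rangle=s<1$. If $M_n$ denotes (6) with $n$ factors, it follows that
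$$|M_n(q)|\le C,\qquad |M_n(q)-M_{n-1}(q)|\le C\langle q_n^{a/2}\rangle=Cq^{a/2}s^n. \tag{S2}$$
So $M$ exists, is bounded, lies in the range of $Y$, and obeys $|M(q)-M_0|\le Cq^{a/2}$. Inserting (S2) in (8) gives the error bound $O(s^n)$.

Conditioning on $X_1$ gives $M=\mathcal T(\Theta M)$, where
$$\mathcal TF(q)=\langle F(qX)\rangle=\frac s\pi\int_0^\infty dk\,\frac{(q/k)^{\beta/2}}{q+k}F(k). \tag{S3}$$
Applying $q\partial_q$ multiplies this kernel by a factor of modulus at most 1. Since $M-M_0=\mathcal T(\Theta M-M_0)$, we obtain
$$|M'(q)|\le Cq^{a/2-1}. \tag{S4}$$

**Steady state and current at finite $L$.** A state $(i,x)$ means being at distance $x$ from end $i$ and moving away from it. We define a measure $\nu$ on endless unit-speed flights $(\omega_t)_{t\in\mathbb R}$. A flight enters through end $i$ at time $t_0$ with intensity $\frac12\kappa_i\,dt_0$, and scatters according to $R$ until it is absorbed. Before entry and after absorption it sits in the corresponding reservoir.

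The measure $\nu$ is invariant under time shifts. It is also invariant under time reversal, because the weight $\frac12\kappa_{i_1}R_{\bar i_1i_2}\cdots R_{\bar i_{n-1}i_n}\kappa_{\bar i_n}$ of an itinerary is. The density of $\omega_0$ in the states $(i,x)$ solves $y=\frac12\kappa+RD_0y$, so it equals $1/2$.

Write $Q^L$ for the rescaled landing rate, extended by the value $Q_V$ in reservoir $V$. The rules of the model, including the injection rate, say that flights from $\omega_0$ to $\omega_{v\tau/L}$ occur at rate $L\,Q^L(\omega_0)\,\nu(d\omega)\,\phi(\tau)d\tau$. By reversal, stationarity becomes
$$Q^L(x)=\int_0^\infty d\tau\,\phi(\tau)\,\big\langle Q^L(\omega_{v\tau/L})\big\rangle_x, \tag{S5}$$
where the average is over flights leaving the point $x$ in a random direction. The density $P$ is given by the same integral with $\psi$ in place of $\phi$. At fixed $L$, each flight ends in a reservoir with probability bounded below. So (S5) has a unique bounded solution, and it lies between the smallest and largest $Q_V$.

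A *field* is a family $f_i(x)$ with $f_{\bar i}(\ell_i-x)=-f_i(x)$, extended by zero in the reservoirs. To a function $u$ of position we associate the increment $F_t=u(\omega_0)-u(\omega_t)$, and to a field the increment $F_t=\int_0^tf(\omega_y)dy$. The two agree if $f_i=-u_i'$ and $u$ is continuous across the vertices and into the reservoirs. For any increment define
$$\Delta_t=\frac12\int F_t^2\,d\nu,\qquad \mathcal E_L=\int_0^\infty\phi_L(t)\,\Delta_t\,dt,\qquad \mathcal E=\int_0^\infty t^{-1-\beta}\Delta_t\,dt,$$
where $\phi_L(t)=A^{-1}(L/v)^{1+\beta}\phi(Lt/v)$. The same symbols denote the associated bilinear forms.

By reversal, Eq. (S5) states that $\mathcal E_L(Q^L,\eta)=0$ for every bounded $\eta$ that vanishes in the reservoirs. Hence, for any bounded $u$ with reservoir values $Q_V$,
$$\mathcal E_L(u-Q^L)=\mathcal E_L(u)-\mathcal E_L(Q^L). \tag{S6}$$

Fix an edge, and let $\xi$ be the field with $\xi_i=-\xi_{\bar i}=1/\ell_i$ on it and zero elsewhere. Its increment counts the signed crossings of a point, averaged over the edge. The mean current is constant along the edge. Summing over flights and using reversal therefore gives
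$$J_i=Av^\beta L^{1-\beta}\,\mathcal E_L(Q^L,\xi). \tag{S7}$$

**The limiting current operator.** For two fields put $\mathcal C(y)=\int\hat f(\omega_0)f(\omega_{-y})\,d\nu$. This is even in $y$ by reversal. Thus $\Delta_t(\hat f,f)=\int_0^t(t-y)\,\mathcal C(y)\,dy$, and
$$\mathcal E(\hat f,f)=\frac1{\beta a}\int_0^\infty y^{-a}\,\mathcal C(y)\,dy.$$

Let $n_i(x)$ be the mean of $\int_0^\infty e^{-py}f(\omega_{-y})dy$ given $\omega_0=(i,x)$. It is the unique solution of
$$(\partial_x+p)\,n_i=f_i,\qquad n_i(0)=\sum_kR_{ik}\,n_{\bar k}(\ell_k). \tag{S8}$$
Set $(K_pf)_i(x)=n_i(x)-n_{\bar i}(\ell_i-x)$. Writing $y^{-a}$ as a Laplace transform, we find
$$\mathcal E(\hat f,f)=\frac1{2\beta a}\sum_{\rm edges}\int_0^{\ell_i}\hat f_i\,(Kf)_i\,dx,\qquad K=\frac1{\Gamma(a)}\int_0^\infty dp\;p^{a-1}K_p . \tag{S9}$$
The kernel of $K$ is a signed sum, over paths from $y$ to $x$, of the path probability times $(\text{length})^{-a}$. For the segment it is the kernel in (3).

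To justify these steps, let $d(x)$ be the distance to the nearest vertex. The path probabilities have a bounded sum, and every path has length at least $|d(x)-d(y)|$. Also $\int_0^xy^{a-1}(x-y)^{-a}dy$ is a finite constant. So all the integrals above converge absolutely for fields bounded by $Cd^{\,a-1}$, and $Kf$ converges absolutely at each interior point. The field (7) obeys this bound because $M$ is bounded.

**Solution of the integral equation.** We now show that the field (7) satisfies
$$(Kf)_i(x)=j_i,\qquad 0<x<\ell_i. \tag{S10}$$

For a vector $c$, consider the field $(E_qc)_i(x)=c_ie^{-qx}-c_{\bar i}e^{-q(\ell_i-x)}$. With this field as source and $p\neq q$, Eq. (S8) is solved by
$$n_i(x)=\frac{c_ie^{-qx}}{p-q}-\frac{c_{\bar i}e^{-q(\ell_i-x)}}{p+q}+y_ie^{-px},\qquad (1-RD_p)\,y=-\frac{(1-RD_q)c}{p-q}-\frac{(R-D_q)c}{p+q}.$$
In terms of $e_q=E_q(1-RD_q)^{-1}$, this reads
$$K_p\,e_q=\frac{2p}{p^2-q^2}\,e_q-e_p\left[\frac1{p-q}+\frac{\Theta(q)}{p+q}\right]. \tag{S11}$$

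Equation (7) is $f=C_\beta\int e_qw(q)\,dq$ with $w(q)=q^{-a}M(q)$. By (S3),
$$w(q)=\frac s\pi\int_0^\infty dk\,\frac{q^b\,k^{-\beta/2}}{q+k}\,\Theta(k)M(k).$$
Partial fractions, together with $\mathrm{PV}\!\int_0^\infty\frac{y^{b-1}dy}{1-y}=\pi\cot\pi b$ and $\int_0^\infty\frac{y^{b-1}dy}{1+y}=\pi/s$, give
$$\mathrm{PV}\!\int_0^\infty\frac{q^b\,dq}{(q+k)(p-q)}=\frac{\pi\cot(\pi b)\,p^b-(\pi/s)\,k^b}{p+k}.$$
The $q$ and $k$ integrals can be exchanged, since the double integral converges absolutely once the pole term is subtracted on $0<q<2p$. As $b-\beta/2=-a$, the result is
$$\mathrm{PV}\!\int_0^\infty dq\left[\frac1{p-q}+\frac{\Theta(q)}{p+q}\right]w(q)=\pi\cot(\pi b)\,w(p). \tag{S12}$$

Fix $i$ and an interior point $x$, and put $h(q)=(e_qM(q))_i(x)$. Then $h(0)=(E_0j)_i=2j_i$ and $h(\infty)=0$. By (S4), $\int_0^\infty|h'|<\infty$. The operator $K_p$ has a bounded kernel, so it passes under the $q$ integral. Use (S11) and (S12), put $q=pt$, and note that $\mathrm{PV}\!\int_0^\infty2t^{-a}(1-t^2)^{-1}dt=\pi\cot\pi b$. This gives
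$$p^a\,(K_pf)_i(x)=C_\beta\int_0^\infty dt\,\frac{2t^{-a}}{1-t^2}\,[h(pt)-h(p)].$$

Now integrate with respect to $dp/p$. Frullani's integral gives $\int[h(pt)-h(p)]\,dp/p=-h(0)\ln t$. The integral of the modulus is at most $|\ln t|\int|h'|$, so Fubini's theorem applies. Therefore
$$\Gamma(a)\,(Kf)_i(x)=2j_i\,C_\beta\int_0^\infty\frac{2t^{-a}\ln t}{t^2-1}\,dt=2j_i\,C_\beta\,\frac{\pi^2}{2s^2}=\Gamma(a)\,j_i,$$
which proves (S10).

**The network equations.** Let $\hat f$ and $f$ be the fields (7) built from flows $\hat j$ and $j$. By (S9) and (S10),
$$\sum_{\rm edges}\hat j_i\,(\Omega j)_i=2\beta a\,\mathcal E(f,\hat f),\qquad \mathcal E(\xi,f)=\frac{j_i}{2\beta a}.$$
The first identity shows that $\Omega$ is symmetric and nonnegative on flows. By the second and the Cauchy–Schwarz inequality, $\mathcal E(f)=0$ forces $j=0$. So $\Omega$ is positive definite.

Among vectors with $y_{\bar i}=-y_i$, those orthogonal to all flows are the differences $U_{V(i)}-U_{V(\bar i)}$ with $U=0$ at contacts. Projecting (9) onto flows therefore determines $j$ uniquely. The remaining equations then determine $U$, uniquely because the network is connected. The function $u$ in (10) is thus continuous on the network and equals $Q_V$ at each contact.

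**The limit of large $L$.** By (1), $t^{1+\beta}\phi_L(t)\to1$ for each $t>0$. This quantity lies in $[\frac12,2]$ for $t\ge t_L$, where $t_L$ is a suitable constant times $1/L$. Also $\int\phi_L=Ct_L^{-\beta}$.

Shift invariance and additivity of the increments give $\Delta_t\le2\Delta_y+2\Delta_{y+t}$. Averaging over $\delta<y<2\delta$ yields
$$\Delta_t\le C\delta^\beta\int_\delta^{3\delta}y^{-1-\beta}\Delta_y\,dy\qquad(t\le\delta). \tag{S13}$$

(i) *If a fixed increment has $\mathcal E<\infty$, then $\mathcal E_L\to\mathcal E$.* Dominated convergence handles $t\ge t_L$. By (S13), the range $t<t_L$ contributes at most $C\int_{t_L}^{3t_L}y^{-1-\beta}\Delta_y\,dy$, which tends to zero.

(ii) *Compactness.* By (S6) and (i), $\limsup\mathcal E_L(Q^L)\le\mathcal E(u)$. Then (S13) gives $\Delta_t(Q^L)\le C\max(t,t_L)^\beta$. On each edge,
$$\Delta_t(Q^L)\ge\tfrac12\int_0^{\ell_i-t}[Q_i^L(x+t)-Q_i^L(x)]^2\,dx.$$
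The $Q^L$ are uniformly bounded, so the Kolmogorov–Riesz criterion applies. Every sequence $L\to\infty$ has a subsequence along which $Q^L$ converges, in mean square and almost everywhere, to some $u+\eta$. The function $\eta$ vanishes in the reservoirs, and Fatou's lemma gives
$$\mathcal E(u+\eta)\le\liminf\mathcal E_L(Q^L)\le\mathcal E(u).$$

(iii) *Identification of the limit.* Since $\mathcal E(\eta)<\infty$, the function $\eta$ belongs to the Sobolev space $H^{\beta/2}$ of each edge. As $\beta>1$, it is continuous up to the ends. A jump between ends with $R_{ik}>0$, or a nonzero value at an end with $\kappa_i>0$, would make $\Delta_t(\eta)$ at least of order $t$ for small $t$, and then $\mathcal E(\eta)=\infty$. So $\eta$ is continuous on the network and vanishes at contacts.

If such an $\eta$ is also smooth on each closed edge, Eqs. (S9) and (S10) give
$$2\beta a\,\mathcal E(\eta,u)=\sum_V\eta(V)\sum_{i\in V}j_i=0.$$
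In general, subtract from $\eta$ its linear interpolation between the vertices. On each edge the remainder is an $H^{\beta/2}$ function vanishing at both ends. For $\frac12<\frac\beta2<1$, the extension by zero of such a function is a limit in $H^{\beta/2}(\mathbb R)$ of smooth functions supported inside the edge [14].

For a function supported on one edge, $\mathcal E$ is at most twice the corresponding form on the infinite line. Indeed, flights that meet no vertex contribute equally to both, and for the others we use $(y-y')^2\le2y^2+2y'^2$. The approximation therefore converges in $\mathcal E$, and $\mathcal E(\eta,u)=0$ in all cases.

It follows that $\mathcal E(u+\eta)=\mathcal E(u)+\mathcal E(\eta)$, so (ii) forces $\mathcal E(\eta)=0$. Then $\eta$ is constant on the network, and hence zero. We conclude that $Q^L\to u$ and $\mathcal E_L(Q^L)\to\mathcal E(u)$.

(iv) *Currents and density.* By (S6), $\mathcal E_L(Q^L-u)\to0$. The Cauchy–Schwarz inequality, with (i) applied to $\xi$ and $f\pm\xi$, gives
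$$\mathcal E_L(Q^L,\xi)\to\mathcal E(f,\xi)=\frac{j_i}{2\beta a}.$$
With (S7) this is $J_i/g_L\to j_i$. Finally, (ii) shows that $\Delta_{v\tau/L}(Q^L)\to0$ for each $\tau$. Since $\int\psi=\langle\tau\rangle$, dominated convergence in the formula for $P$ gives $P-\langle\tau\rangle Q^L\to0$ in mean square. This completes the proof of (10).

**Singularities at the vertices.** Let $m_z=z\cdot M$. Since $c(q)-M(q)$ decays exponentially, Eq. (7) gives
$$\sum_{i\in V}z_if_i(x)=C_\beta\int_0^\infty q^{-a}m_z(q)e^{-qx}dq+O(1)\qquad(x\to0).$$
For $r=\pm1$ we have $m_z=0$, because $M$ lies in the range of $Y$.

For $|r|<1$, Eqs. (S1) and (S3) give $m_z=\mathcal T(rm_z+k_z)$, where
$$k_z(q)=-(1-r^2)\,z\cdot D_qc(q)$$
is bounded and decays exponentially. Since $m_z$ is bounded, $m_z=\sum_{n\ge1}r^{n-1}\mathcal T^nk_z$. Write $\tilde k_z(\zeta)=\int_0^\infty q^{\zeta-1}k_z(q)\,dq$ for the Mellin transform. For small $\mathrm{Re}\,\zeta>0$ the series can be transformed term by term, which gives
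$$\tilde m_z(\zeta)=\frac{s\,\tilde k_z(\zeta)}{\sin\pi(b-\zeta)-rs}.$$

The numerator is analytic for $\mathrm{Re}\,\zeta>0$ and bounded on closed vertical strips there. The denominator grows exponentially with $|\mathrm{Im}\,\zeta|$. Its only zero in $0<\mathrm{Re}\,\zeta\le1$ is the simple zero $\zeta=b-\pi^{-1}\arcsin(rs)=\sigma-a$, and $a<\sigma<1$. Moving the inversion contour to $\mathrm{Re}\,\zeta=1$ gives
$$m_z(q)=\frac{s\,\tilde k_z(\sigma-a)}{\pi\sqrt{1-r^2s^2}}\;q^{a-\sigma}+O(1/q)\qquad(q\to\infty).$$
Integrating over $q$ and then over $x$ proves (11), with
$$B_z=\frac{C_\beta\,s\,\Gamma(1-\sigma)\,\tilde k_z(\sigma-a)}{\pi\sigma\sqrt{1-r^2s^2}}. \tag{S14}$$

To see that $B_z\ne0$ on a segment, it suffices by linearity and symmetry to treat the left wall with $Q_l=1$ and $Q_r=0$. Let the right wall have reflectivity $r'<1$. By (S5), $1-Q^L(x)$ is the probability that a walker started at $x$ ends in the right reservoir. This is at least $1-r'$ times the probability of touching the right wall first. The latter equals $1-Q^L(x)$ for transmitting walls, whose limit is of order $x^{\beta/2}$ by (S15) below. So $1-u(x)$ is not $O(x)$, and the amplitude cannot vanish.

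**The two limits of the segment.** On vectors proportional to $(1,-1)$, the matrix $R$ acts as $r$ and $D_q$ acts as $-e^{-q}$. This turns (6)–(8) into (12)–(14).

At $r=0$ we have $m(q)=\langle e^{-qZ}\rangle$ with $Z=X_1+X_1X_2+\cdots$. The law of $Z$ is the unique solution of $Z\overset{d}{=}X(1+Z)$. It has density $[Z(1+Z)]^{b-1}/B(b,a)$, where $B$ is Euler's beta function [15]; this is checked by comparing the moments of small real order on both sides. Performing the $q$ integral in (13) gives
$$f(x)=j\,\frac{C_\beta\Gamma(2b)}{B(b,a)}\int_{y\notin[0,1]}\frac{[y(y-1)]^{b-1}}{|y-x|^{2b}}\,dy .$$
The substitution $t=y(1-x)/[x(y-1)]$ evaluates this integral as $B(b,b)\,[x(1-x)]^{-b}$. Hence
$$f(x)=j\,\frac s\pi\,[x(1-x)]^{\beta/2-1},\qquad \Omega(0)=\frac{\Gamma(\beta/2)}{\Gamma(\beta)\Gamma(1-\beta/2)}, \tag{S15}$$
in agreement with (2).

For $r\to1$, each factor in (12) lies between $1-(1-r)\min(1,q_n)$ and $1$. So $0\le1-m(q)\le C(1-r)q^{a/2}$, and dominated convergence gives
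$$\frac1j\int_x^{1/2}f\to2C_\beta\int_0^\infty dq\;q^{-\beta}\,\frac{\sinh q(\frac12-x)}{\cosh(q/2)}.$$
The last fraction equals $\sum_{n\text{ odd}}4q\cos(n\pi x)/(q^2+n^2\pi^2)$. Integrating term by term gives $(4\pi C_\beta/s)\sum_{n\text{ odd}}(n\pi)^{-\beta}\cos n\pi x$. Its value at $x=0$ is the limit of $\Omega/2$, and (15) follows.
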